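# Self Destructing Atoms from Decaying DM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark positronium with high angular momentum can live for cosmological times and still annihilate after one nuclear collision, which makes it visible in neutrino detectors. The existing mechanism for producing this Self-Destructing Dark Matter (SDDM), atomic rearrangement in the galaxy, gives $\Omega_{\rm SDDM}\lesssim10^{-7}$. We present a more efficient one. The dark matter slowly decays into a barely bound pair, and the recoil from a second decay spins the pair up. The resulting atoms form a fraction $10^{-6}$ to $10^{-2}$ of the local dark matter for constituent masses of 1 to 300 GeV. At equal mass this is 150 to 3000 times the rearrangement yield, and at equal proton cross section the Super-Kamiokande rate is about 100 to 5000 times larger. A selection rule keeps annihilations in space invisible and makes those induced by nuclei visible. The main cost is a mass tuned to one part in $10^7$.

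## I. Introduction

A dark matter (DM) particle from the halo leaves only keV energies in an elastic collision, far below the threshold of large water detectors. Grossman, Harnik, Telem and Zhang [1] pointed out that a collision could instead release the rest mass of the particle. Their first example of such Self-Destructing Dark Matter (SDDM) was a dark positronium atom $(X\bar X)$, kept from annihilating by a large angular momentum $L$. They found that these atoms do not survive a minimal thermal history.

Geller and Telem [2] supplied a production mechanism. In their model, relic dark atoms in the galaxy capture free antiparticles and rearrange into $(X\bar X)$ states with $L\sim30$. For constituent masses of 1–100 GeV they report $\Omega_{\rm SDDM}\sim10^{-11}$–$10^{-7}$, and one in sixteen destroyed atoms gives their signal. To our knowledge this is still the only calculated abundance for SDDM protected by angular momentum. The recent proposal of Ref. [3] also gives DM decays in neutrino detectors, but through a long-range field sourced by matter and not through collisions.

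In this work the atoms come from the decay of the DM itself. Late decays were listed as a possible source of the constituents in Ref. [1]. The difficulty is that a local decay vertex makes pairs with low $L$. We solve this with a second decay, which takes place after the pair has separated. For constituent mass $m$, the fraction of the local DM in stable atoms is then

$$
f\gtrsim1.1\times10^{-6}\left(\frac{m}{\rm GeV}\right)^{3/2},\qquad 1\le m/{\rm GeV}\le100, \tag{1}
$$

and it reaches $9\times10^{-3}$ at 300 GeV. The largest value in Ref. [2] corresponds to $f\simeq4\times10^{-7}$.

The gain has a price. The model has more fields than that of Ref. [2], the DM mass must lie within about $10^{-7}m$ of a threshold, and one scalar must be very light. Like Ref. [2], we work semiclassically. Our bounds on production and scattering hold within that approximation, whose accuracy we expect to be tens of percent. The rates of unwanted decays are order-of-magnitude estimates, and each has a margin of at least a hundred.

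Section II derives the probability that a recoil produces a high-$L$ atom. Section III identifies what limits the abundance of SDDM, and Section IV gives a model that avoids these limits. Section V treats the stability and galactic density of the atoms, and Section VI their detection in Super-Kamiokande (Super-K).

## II. Angular momentum from recoil

Let $X$ and $\bar X$ attract through a Coulomb potential of strength $\alpha$. The Bohr radius and binding energies are $a=2/(\alpha m)$ and $E_n=\alpha^2m/(4n^2)$. Let $Y$ have the same charge as $X$ and mass $m+\Delta$, with $\Delta\ll m$, and let it decay as $Y\to X\phi$ to a massless scalar.

Now take a neutral scalar $S$ that couples to $Y\bar X$, with mass

$$
M=2m+\Delta-E_\nu ,
$$

where $\nu\gg1$ need not be an integer. Being below threshold, $S$ cannot decay to a free pair. It has a virtual S-wave component, given by the Coulomb Green function

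$$
\chi(\mathbf r)=\sum_n\frac{\psi_n(\mathbf r)\psi_n^*(0)}{E_n-E_\nu}, \tag{2}
$$

where the sum includes the continuum. This component extends to $r=2\nu^2a$, and $S$ decays when the $Y$ inside it does. The same description is used for top quarks at threshold [4].

The emitted $\phi$ carries momentum $\Delta\gg E_\nu$, so the decay is sudden. It changes the relative momentum by an isotropic kick $\boldsymbol\kappa$ of size $\Delta/2$. A sideways kick far from the origin gives a large angular momentum. Transverse field pulses are used in a similar way to make nearly circular Rydberg atoms [5]. We choose

$$
\kappa=\frac1{\sqrt2\,\nu a},\qquad\text{that is,}\qquad\Delta=\frac{\alpha m}{\sqrt2\,\nu}. \tag{3}
$$

In the semiclassical limit $|\chi|^2$ is the time distribution of a radial Kepler orbit,

$$
r=2\nu^2a\sin^2\theta,\qquad p=\frac{\cot\theta}{\nu a},\qquad dP=\frac4\pi\sin^2\theta\,d\theta, \tag{4}
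$$

with $0<\theta<\pi/2$. If $\gamma$ is the angle between $\boldsymbol\kappa$ and $\mathbf p$, the final pair has

$$
L=\sqrt2\,\nu\sin^2\theta\sin\gamma,\qquad E=-E_\nu\left(\tfrac12-\sqrt2\cot\theta\cos\gamma\right). \tag{5}
$$

We keep only the kicks with $\cos\gamma\le0$. These give $E\le-E_\nu/2$, so the pair is bound with $n\le\sqrt2\,\nu$.

Suppose that stability requires $L\ge L_s$, and define $c=L_s/(\sqrt2\nu)$. At fixed $\theta$, the fraction of kicks that meet both conditions is $\frac12\sqrt{1-c^2/\sin^4\theta}$. The number $b$ of stable atoms per decay therefore obeys

$$
b\ge\frac2\pi\int_{\sin^2\theta>c}d\theta\,\sqrt{\sin^4\theta-c^2}. \tag{6}
$$

For $c\le u\le1$ we have $\sqrt{u^2-c^2}\ge(u-c)\sqrt{(1+c)/(1-c)}$. The integral is then elementary:

$$
b\ge\frac1\pi\sqrt{\frac{1+c}{1-c}}\left[(1-2c)\arccos\sqrt c+\sqrt{c(1-c)}\right]. \tag{7}
$$

Below we use $\nu\simeq7$ and $L_s=5$. This gives $c=0.505$ and $b\ge0.27$, with $n\le10$.

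## III. Abundant SDDM

### A. What limits the abundance

A large $b$ is not enough, because two other effects cap the useful abundance.

The first is collisions. The atoms are large and are easily disturbed by free dark charges. Every production mechanism leaves such charges behind. If they are stable, they accumulate, and raising the production rate raises the destruction rate in proportion.

The second is indirect detection. Every mechanism also makes low-$L$ atoms, which annihilate in the halo. Suppose a fraction $r_L$ of the atoms is stable and the others release a fraction $B$ of their mass in Standard Model (SM) particles. If production is spread over the age $t_0$ of the universe, the halo shines like DM with a decay rate

$$
\Gamma_{\rm vis}\gtrsim\frac f{t_0}\,\frac{1-r_L}{r_L}\,B. \tag{8}
$$

Gamma-ray limits reach $\Gamma_{\rm vis}\sim10^{-28}\,{\rm s^{-1}}$ above 10 GeV [6]. For the values $r_L=0.2$ and $B=1/16$ of Ref. [2], this suggests $f\lesssim10^{-9}$. We do not use this estimate against Ref. [2] in our comparisons, but any model with a larger abundance has to evade it.

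### B. Outline of the mechanism

The fields are listed in Table I. They lead to the following history.

1. *Production.* The DM consists of $S$, which is neutral and does not disturb the atoms. Its decays supply high-$L$ $(X_0\bar X_0)$ atoms.
2. *Turnover.* The constituent $X_0$ has a finite lifetime $\tau_X$, and its decay products leave the galaxy. Free charges therefore do not accumulate.
3. *Invisible losses.* A parity $P_V$ makes the annihilation of $(X_0\bar X_0)$ invisible.
4. *Detection.* A nucleus turns $X_0$ into a nearly degenerate flavor $X_1$, as in inelastic DM [7]. Unlike $X_0$, this flavor can radiate $\phi$. The atom cascades to an S-wave state, and $P_V$ now forces its annihilation to be visible.

In Refs. [1,2] the collision itself had to remove most of the angular momentum. Here it only has to change the flavor.

| Field | $(P_V,P_\phi)$ | Role | Mass |
|---|---|---|---|
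| $S$ | $(+,-)$ | the DM | $\simeq2m$ |
| $Y$ | $(+,-)$ | gives the recoil | $m+\Delta$ |
| $X_0$ | $(+,+)$ | forms the stable atoms | $m$ |
| $X_1,\ X_2$ | $(-,+),\ (-,-)$ | radiate after a collision | $\simeq m$ |
| $\ell$ | $(+,-)$ | decay product of $X_0$ | $m/2$ |
| $\phi$ | $(+,-)$ | emitted in flavor changes | $0$ |
| $A_D$ | $(+,+)$ | binds the atoms | $E_1$ |
| $A_V$ | $(-,+)$ | portal to the SM | $0.1$–$2$ GeV |

*Table I. The dark sector. $Y$, $X_{0,1,2}$ and $\ell$ are complex scalars of unit $A_D$ charge. $S$ and $\phi$ are real scalars.*

## IV. An explicit model

Besides the $A_D$ gauge interactions, we take

$$
\begin{aligned}
\mathcal L\supset{}&-i\lambda S\,(YX_0^*-Y^*X_0)\\
&-\phi\,(g_YYX_0^*+g_\ell\,\ell X_0^*+g_2X_2X_1^*+{\rm h.c.})\\
&+g_VA_V^\mu J_\mu+\frac\epsilon2F_V^{\mu\nu}F^{\rm EM}_{\mu\nu},
\end{aligned}\tag{9}
$$

with real couplings. Here $J_\mu=iX_0^*\overleftrightarrow D_\mu X_1+iX_1^*\overleftrightarrow D_\mu X_0$, and the usual $A_V^2$ term is understood. This is an effective theory valid up to $m_V/g_V\gg m$. Other interactions allowed by the symmetries are taken at their radiative size. We write $\alpha_V=g_V^2/4\pi$, and $\alpha_i=g_i^2/(16\pi m^2)$ for the couplings of $\phi$.

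The dark sector conserves the two parities of Table I. It also conserves a charge conjugation $C$, under which $A_D$, $A_V$ and $S$ are odd and $\phi$ is even. Kinetic mixing breaks $C$ and $P_V$ but preserves their product. Hence $A_D$ never mixes with the photon, and $A_V$ is the only dark state that decays directly to the SM.

The cross section for $X_0p\to X_1p$ is

$$
\sigma_p=\frac{16\pi\,\alpha_{\rm em}\alpha_V\epsilon^2\mu_p^2}{m_V^4}, \tag{10}
$$

where $\mu_p$ is the $X$–proton reduced mass. Our benchmark is

$$
\begin{gathered}
\alpha=6\times10^{-3},\qquad m_D=E_1,\qquad\nu\simeq7,\\
\alpha_Y=10^{-16},\qquad\alpha_2m=3\ {\rm keV},\qquad\alpha_V=5\times10^{-9}.
\end{gathered}\tag{11}
$$

We take $|m_1-m|\ll E_\nu$ and $m_2-m_1\simeq10^{-10}m$, where $m_{1,2}$ are the masses of $X_{1,2}$. These splittings and the $\phi$ mass are inputs and are not protected against radiative corrections.

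Choosing $m_D=E_1$ forbids $A_D$ emission between bound states, as in Ref. [1]. The potential is $-\alpha/r+\alpha m_D$, up to terms of relative size $(m_Dr)^2/2$. We absorb the constant into $M$. Screening lowers each binding energy by at most $\alpha m_D=0.29E_\nu$, so the atoms counted in Eq. (7) remain bound. The other terms weaken the force on the initial orbit by under 4% and enlarge the widest final orbit by about 20%.

## V. Early and late time dynamics

### A. The origin of $S$

We assume that $S$ is produced cold and non-thermally, and leave the details open. We also assume a reheating temperature below $m/30$, which is compatible with nucleosynthesis for $m\ge1$ GeV. The $X_i$ are then never populated thermally. Neither are $A_D$ and $\phi$, which couple to the SM only through them.

DM that decays to dark radiation must live longer than about 250 Gyr [8]. We satisfy this with $\tau_S=10^{19}\,{\rm s}\simeq320$ Gyr.

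### B. Production of atoms in the galaxy

The virtual pair in $S$ is the $C$-odd combination of $Y\bar X_0$ and $\bar YX_0$. The two terms receive opposite kicks, so the final wavefunction is proportional to $\sin(\boldsymbol\kappa\cdot\mathbf r)\,\chi(\mathbf r)$. Only odd $L$ is produced, each value with twice the smooth semiclassical weight. Equation (7) is therefore unchanged.

The width of $Y$ is $\Gamma_Y=2\alpha_Y\Delta$. Near $n=\nu$, Eq. (2) gives $\|\chi\|^2=\pi m\nu^3/(2\alpha\sin^2\pi\nu)$. Away from exact resonance,

$$
\frac1{\tau_S}=\frac{\lambda^2\Gamma_Y\|\chi\|^2}{8m^3}\simeq\frac{0.28\,\lambda^2\alpha_Y\nu^2}{m\sin^2\pi\nu}, \tag{12}
$$

which fixes $\lambda$. Decays in which the virtual pair annihilates lack the factor $\nu^2$ and cost further small couplings, so they are negligible.

The atom recoils at $\Delta/2m\simeq90$ km/s. This raises its squared velocity dispersion by about 10% over that of the halo. As in Ref. [2], we let the products follow the DM distribution. We use $\rho=0.3\ {\rm GeV/cm^3}$ and a relative speed $v=10^{-3}$ throughout.

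### C. Stability of the atoms

#### 1. Annihilation

Near the origin the radial wavefunction is $C_{nL}r^L$. Using $(n+L)!/(n-L-1)!\le n^{2L+1}$ in the hydrogenic normalization gives

$$
C_{nL}^2\le\frac{(\alpha m)^{2L+3}}{2n^3[(2L+1)!]^2}. \tag{13}
$$

The annihilation amplitude involves $L$ derivatives of the wavefunction, each divided by $m$ [1,9]. Therefore

$$
\Gamma_{\rm ann}\lesssim\frac{\alpha^2(L!\,C_{nL})^2}{m^{2L+2}}\le\left[\frac{L!}{(2L+1)!}\right]^2\frac{\alpha^{2L+5}m}{2n^3}. \tag{14}
$$

For $L\ge5$ and $m\le300$ GeV this is below $5\times10^{-21}\,{\rm s^{-1}}$. Odd-$L$ states need a third photon, which suppresses the rate further. This justifies $L_s=5$.

#### 2. De-excitation

Emission of $A_D$ is closed. By $P_\phi$, emitting a single $\phi$ requires a change of flavor. The options are the slow decay of $X_0$, included below, and a contact transition to $X_1\bar X_2$, which is at least as suppressed as Eq. (14).

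Two $\phi$'s can be emitted through an operator $\xi\phi^2|X_0|^2$. Exchange of $Y$ and loops of $X_{1,2}$ give $\xi\sim16\pi\alpha_Ym/\Delta+\alpha^2\alpha_2\lesssim10^{-10}$. Changing $L$ requires a quadrupole transition, with energy $\omega\le E_4$ and $\omega r\lesssim\alpha$. The rate is

$$
\Gamma_{\phi\phi}\lesssim\xi^2\,\frac{\omega^3}{m^2}(\omega r)^4\lesssim10^{-21}\,{\rm s^{-1}}. \tag{15}
$$

#### 3. Collisions with dark charges

We count every change of the atomic state as a loss, using the impact parameter method [10]. Let a unit charge pass on a straight line at impact parameter $x/m_D$. At distance $D/m_D$ it perturbs the atom by $W=\mathbf r\cdot\mathbf F$, where

$$
F=\alpha m_D^2\,\frac{(1+D)e^{-D}}{D^2}.
$$

For a stationary state $\psi$, Duhamel's formula bounds the amplitude to leave it by $\int dt\,\|W\psi\|$, at any order in $W$. We average over orientations and use $(1+D)/D\le1+1/x$. The transition probability then obeys

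$$
P_{\rm tr}(x)\le\left[A\left(1+\frac1x\right)K_0(x)\right]^2,\qquad A=\frac{2\alpha m_Dr_{\rm rms}}{\sqrt3\,v}. \tag{16}
$$

The widest atom we count has $n=10$ and $L=5$. Its Coulomb size is $r_{\rm rms}=143a$, which we raise to $175a$ to allow for screening. This gives $A=3.6$.

The bracket in Eq. (16) is 0.96 at $x=1.7$. There the next multipole is a correction of a few percent, and the interaction energy is small compared with the kinetic energy. Since $e^xK_0(x)$ decreases, $P_{\rm tr}\le e^{-2(x-1.7)}$ at larger $x$. Taking $P_{\rm tr}=1$ for all closer collisions, we find

$$
\sigma_d\le\frac{\pi\,(1.7^2+1.7+0.5)}{m_D^2}=7.7\times10^{-17}\,{\rm cm^2}\left(\frac{\rm GeV}m\right)^2. \tag{17}
$$

This depends only logarithmically on $v$. We treat a neutral atom as two independent charges when it acts as the perturber.

### D. Visible by-products

An $(X_0\bar X_0)$ state is even under $P_V$, so it can emit $A_V$ only in pairs. Low-$L$ atoms therefore annihilate to $A_D$ and $\ell$, with a visible branching ratio of order $(\alpha_V/\alpha)^2\sim10^{-12}$. Emission of two longitudinal $A_V$'s in $X_0$ decay has a probability of at most about $10^{-3}\alpha_V^2(m/m_V)^4$, which is similar.

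A dark collision can produce odd atoms only by converting $X_0\bar X_0$ to $X_1\bar X_1$ at short distance. With quartic couplings of order $\alpha^2$, the S-wave phase shift is of order $\alpha^3$. The probability per close passage is then about $\alpha^6\sim10^{-13}$.

Finally, an atom can become odd by emitting a virtual $A_V$. Below the $e^+e^-$ threshold the leading final state is three photons [11]. For a stable atom the fastest such transition is a dipole with $\omega\le E_5$, at a rate

$$
\Gamma_{3\gamma}\lesssim10^{-7}\,\frac{\sigma_p}{\mu_p^2}\,\alpha^2\omega^5\,\alpha_{\rm em}^3\left(\frac\omega{m_e}\right)^8<10^{-34}\,{\rm s^{-1}}
$$

for the cross sections of Section VI. The $e^+e^-$ channel is closed for $m<113$ GeV. At 300 GeV it is open only for the transition to the ground state. This is a multipole of order $L$, with

$$
\Gamma_{ee}\lesssim\frac{\sigma_p}{\mu_p^2}\,E_1^5\left(\frac\alpha8\right)^{2L}. \tag{18}
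$$

For $L\ge5$ this is below $10^{-36}\,{\rm s^{-1}}$. For smaller $L$ it is below $10^{-12}$ of the annihilation rate.

Altogether, less than $10^{-11}$ of the energy of a decaying $S$ reaches the SM. Thus $\Gamma_{\rm vis}\lesssim10^{-30}\,{\rm s^{-1}}$, and the cap from Eq. (8) does not apply.

### E. The local density of SDDM

Let $n_S=\rho/2m$, let $n_B$ be the density of stable atoms, and let $n_c$ be the density of all constituents, bound or free. Each decay of $S$ gives two constituents. Ignoring their annihilation overestimates $n_c$, so we obtain a lower bound on $n_B$ from

$$
\begin{aligned}
\dot n_c&=\frac{2n_S}{\tau_S}-\frac{n_c}{\tau_X},\\
\dot n_B&=\frac{b\,n_S}{\tau_S}-\left(\frac2{\tau_X}+n_c\sigma_dv\right)n_B.
\end{aligned}\tag{19}
$$

Define $\mathcal N=n_S\sigma_dv\,\tau_S=3.5\times10^9\,({\rm GeV}/m)^3$. In the steady state,

$$
f=\frac{n_B}{n_S}=\frac{b}{2\tau_S/\tau_X+2\mathcal N\tau_X/\tau_S}. \tag{20}
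$$

The maximum lies at $\tau_X=\tau_S/\sqrt{\mathcal N}$, which we arrange through $g_\ell$. There

$$
f=\frac b{4\sqrt{\mathcal N}}, \tag{21}
$$

and inserting $b=0.27$ gives Eq. (1). With stable constituents, $f$ would scale as $1/\mathcal N$ at these masses. The maximum is broad: changing $\tau_X$ by a factor of three lowers $f$ by 40%. The atoms equilibrate in a time $\tau_X/4$, which is below 1.4 Gyr for $m\le100$ GeV.

At 300 GeV the turnover is unnecessary and we set $g_\ell=0$. The collision rate is then at most $\Gamma_c=2n_S\sigma_dv\,t_0/\tau_S$, and $\Gamma_ct_0=0.49$. It follows that

$$
f\ge\frac{b}{\Gamma_c\tau_S}\left(1-e^{-\Gamma_ct_0}\right)=9\times10^{-3}. \tag{22}
$$

For comparison we need the rearrangement yield at each mass. Let $x_A$ and $x_F$ be the bound and free fractions of the light fermion in Ref. [2]. Equations (18), (20) and (30) of that paper give:

- a recombination rate of $8.6\times10^{-26}x_F\ {\rm cm^{-3}s^{-1}}$;
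- an SDDM production rate of $3.5\times10^{-26}x_A\ {\rm cm^{-3}s^{-1}}$, which is one fifth of all rearrangements;
- an inverse rearrangement time of $1.4\times10^{16}(m/{\rm GeV})/x_F$ s.

At most one fifth of the rearrangements are undone, so the steady state has $x_A/x_F\le8.6/(4\times3.5)$. The SDDM density is then at most $3\times10^{-10}(m/{\rm GeV})\ {\rm cm^{-3}}$. Combining this with the largest quoted abundance,

$$
f_{\rm rear}\lesssim\min\left[2\times10^{-9}\left(\frac m{\rm GeV}\right)^2,\ 4\times10^{-7}\right]. \tag{23}
$$

Equation (1) exceeds this by a factor between 150, near 14 GeV, and about 3000, at 100 GeV.

## VI. Signals at Super-Kamiokande

We first need the cross section for changing the flavor of an atom while leaving it bound. We use the impulse approximation for Rydberg collisions [12]. A constituent with velocity $\mathbf u=\mathbf v+\mathbf p/m$ scatters on a nucleus of mass $m_N$ and charge $Z$. Its free cross section is $\sigma_0=Z^2(\mu_N/\mu_p)^2\sigma_p$, where $\mu_N=mm_N/(m+m_N)$. For momentum transfer $\mathbf q$,

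$$
\sigma v=\frac{\sigma_0}{4\pi\mu_N^2}\int d^3q\ \delta\!\left(\frac{q^2}{2\mu_N}+\mathbf q\cdot\mathbf u\right). \tag{24}
$$

The relevant momenta are a few tens of MeV or less, so we neglect the oxygen form factor.

We count only collisions that do not raise the internal energy, $|\mathbf p+\mathbf q/2|\le p$. With $z=-\hat{\mathbf q}\cdot\hat{\mathbf p}$, this means $q\le4pz$. Averaging over the direction of $\mathbf v$ replaces the delta function by $1/(2qv)$ on the region $|q/2\mu_N-pz/m|<v$.

The two constituents lead to different final flavors and add incoherently. Define $w=2p/(\mu_Nv)$ and $y=pz/(mv)$. The integral over $q$ gives

$$
\frac\sigma{\sigma_0}\ge\int_0^1dz\left[\min(wz,1+y)^2-\max(0,y-1)^2\right]. \tag{25}
$$

Since $wz\ge2y$, the integrand equals $4y$ for $y>1$, and it is always at least $\min(w^2z^2,1)$. The integral of this minimum is $w^2/3$ for $w\le1$ and $1-2/(3w)$ for $w\ge1$. Both exceed $w^2/(3+\frac65w^2)$.

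On a Kepler orbit of eccentricity $e$ and eccentric anomaly $\eta$, we have $w^2=w_n^2(1+e\cos\eta)/(1-e\cos\eta)$, with time weight $1-e\cos\eta$. Pairing $\eta$ with $\pi-\eta$ shows that the orbit average is at least $(1-e^2/2)\,w_n^2/(3+\frac65w_n^2)$. Our atoms have $n\le10$ and $e^2<0.8$, so

$$
\mathcal P\equiv\frac\sigma{\sigma_0}\ge\frac{w_n^2}{5+2w_n^2},\qquad w_n=\frac{\alpha m}{n\mu_Nv}\ge0.6\left(1+\frac m{m_N}\right). \tag{26}
$$

At 300 GeV the nucleus barely resolves the atom. In the unresolved limit $\mathcal P\to2$, so Eq. (26) errs on the low side there.

The converted atom now radiates through $X_1\to X_2\phi$, and each $X_2$ quickly returns to $X_1$ by emitting a soft $\phi$. The source sits at $\mathbf r/2$, so the dipole rate is $\alpha_2\omega^3|\mathbf r_{fi}|^2/6$. This is $\alpha_2/8\alpha$ times the hydrogenic rate. The slowest cascade runs through the circular levels and takes

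$$
t\simeq\sum_{n\le10}\frac{24\,n^5}{\alpha_2\alpha^4m}\simeq1\ {\rm ms}. \tag{27}
$$

The atom travels about 300 m in this time, less than the depth of the detector. Rock contains more oxygen per unit volume than water. The annihilation rate in the tank is therefore at least the conversion rate in the same volume of water, as in Refs. [1,13].

The symmetries fix the outcome. The incoming atom has odd $L$, so $(C,P_V)=(-,+)$. Exchange of $A_V$ reverses both signs, and emission of $\phi$ changes neither. The cascade thus ends in the $C$-even S-wave combination of $X_1\bar X_0$ and $X_0\bar X_1$. This annihilates to $A_VA_D$ at the rate $\alpha^4\alpha_Vm/n^3$, or $10^7(m/{\rm GeV})\ {\rm s^{-1}}$ in the ground state. Because $P_V=-1$, no invisible final state exists.

Every atom counted in Eq. (26) therefore gives one $A_V$ of energy $m+m_V^2/4m$, which decays promptly to charged SM particles. A fiducial mass of 22.5 kton [14] contains $N_O=7.5\times10^{32}$ oxygen nuclei, and the event rate is

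$$
R=N_O\,n_Bv\,\sigma_0\,\mathcal P. \tag{28}
$$

Following Ref. [2], we quote the reach as the cross section $\sigma_{100}$ that gives 100 events per year.

To compare rates, we give Ref. [2] the benefit of assuming that every collision destroys its atom. With $\alpha=0.1$ and $n\simeq30$, Eq. (24) gives $\sigma/\sigma_0\le2\sqrt{1+(\alpha/2nv)^2}=3.9$. Including the branching ratio $1/16$ of its signal, the analogue of $\mathcal P$ is at most 0.24. Table II lists the results for equal detector mass and equal $\sigma_p$.

| $m$ [GeV] | $\tau_X$ [s] | $f$ | $f/f_{\rm rear}$ | $\mathcal P$ | $\sigma_{100}$ [cm²] | $R/R_{\rm rear}$ |
|---|---|---|---|---|---|---|
| 1 | $2\times10^{14}$ | $1.1\times10^{-6}$ | 570 | 0.07 | $5\times10^{-41}$ | 160 |
| 3 | $9\times10^{14}$ | $6.0\times10^{-6}$ | 330 | 0.09 | $7\times10^{-42}$ | 110 |
| 10 | $5\times10^{15}$ | $3.6\times10^{-5}$ | 180 | 0.14 | $6\times10^{-43}$ | 100 |
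| 30 | $3\times10^{16}$ | $1.9\times10^{-4}$ | 470 | 0.28 | $7\times10^{-44}$ | 540 |
| 100 | $2\times10^{17}$ | $1.1\times10^{-3}$ | 2800 | 0.45 | $1.5\times10^{-44}$ | 5000 |
| 300 | stable | $9\times10^{-3}$ | – | 0.49 | $4\times10^{-45}$ | – |

*Table II. Abundance and Super-K reach. The ratios divide our lower bounds by upper estimates for rearrangement. The last row is outside the mass range of Ref. [2].*

Two other kinds of searches constrain the model.

1. *Dark photon searches.* With $\epsilon=2\times10^{-4}$, masses $m_V=0.1$–$1.6$ GeV give all the values of $\sigma_{100}$ in Table II. This mixing lies between the beam dump and collider limits [15].
2. *Nuclear recoils.* The constituents form a DM fraction of at most $1/\sqrt{\mathcal N}$ and scatter on protons only. In xenon they mimic a WIMP of cross section $0.17\,\sigma_p/\sqrt{\mathcal N}$. At 3 GeV, $\sigma_{100}$ corresponds to $10^{-46}\,{\rm cm^2}$, a thousand times below the present limit [16]. At tens of GeV and above, recoil searches exclude $\sigma_{100}$ itself. At 40 GeV, where the LZ limit of $2.2\times10^{-48}\,{\rm cm^2}$ is strongest [17], Eq. (28) still allows 7 events per year.

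The signal is a single vertex with fixed energy and invariant mass. It is less distinctive than the two-vertex signal of Ref. [2], and at a few GeV a search would need a study of the atmospheric neutrino background. We have not made that study.

## VII. Outlook

The small abundance found in Ref. [2] is not a general property of SDDM protected by angular momentum. A two-step decay near threshold gives stable atoms in more than a quarter of all decays. A finite constituent lifetime softens the collisional suppression from $1/\mathcal N$ to $1/\sqrt{\mathcal N}$. A flavor parity hides the by-products from gamma-ray searches and makes the induced annihilations visible. Together these raise the largest SDDM fraction from $4\times10^{-7}$ to about $10^{-2}$, and improve the Super-K reach in $\sigma_p$ by two to nearly four orders of magnitude between 1 and 100 GeV.

We have not explained why $S$ lies so close to threshold. A dynamical origin for this coincidence would remove the main drawback of the model. On the experimental side, the heavier atoms deposit 100 GeV or more, so IceCube and KM3NeT could probe them with target masses far above that of Super-K.
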